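\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\MAX}{\operatorname{MAX}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{The cost of max gates in ReLU networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much depth is needed to remove maxima of unbounded fan-in
from a network, exactly and at polynomial cost in size. The known simulations
multiply the depth by a nearly logarithmic factor. We show that the logarithm
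is paid only once: a network on $\R^m$ with $d$ layers of linear maps and
arbitrary maxima is equal to a ReLU network of polynomial size with
$4d+\log_2 m+O(1)$ hidden layers. Integrality of the weights is preserved,
and for integer weights both terms are optimal up to constant factors.

It follows that every tropical circuit of polynomial size and degree is
computed by a ReLU network of polynomial size and logarithmic depth. In
particular, the least depth of exact ReLU networks of polynomial size for
shortest paths is $\Theta(\log n)$. In contrast, we exhibit a continuous
function, computed in constant depth by means of sign tests, for which
ReLU networks of polynomial size need depth $\Omega(n/\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

Many computations on real numbers consist of nothing but linear maps and
maxima. Dynamic programming over the max-plus semiring is of this kind, and so
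are neural networks with max pooling or maxout units \cite{Maxout,MDF}. The
ReLU networks are those in which every maximum has the special form
$u^+:=\max\{0,u\}$. Both models compute precisely the continuous piecewise
linear functions \cite{ABMM}, so the question is what it costs to pass from
the first to the second. We begin by recalling how this passage is usually
made. Throughout, \textbf{depth} means the number of hidden layers, and a
network has to be correct at every real input.

Since $\max\{u,v\}=v+(u-v)^+$, a binary tree computes
\[
\MAX_n(x):=\max\{x_1,\dots,x_n\}
\]
in depth $\lceil\log_2 n\rceil$. Thus $d$ layers of maxima of fan-in $n$
become $d\lceil\log_2 n\rceil$ layers of ReLU neurons. Hertrich, Basu,
Di Summa and Skutella \cite{HBDS} conjectured that the tree has optimal depth,
and for integer weights this is so.

\begin{theorem}[Haase, Hertrich and Loho, \cite{HHL}]\label{thm:HHL}
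A ReLU network with integer weights that computes $\MAX_n$ has depth at least
$\lceil\log_2 n\rceil$, whatever its size.
\end{theorem}

The bound extends to weights with restricted denominators \cite{AHM}. For
arbitrary weights the conjecture was refuted in \cite{BBHSY}, and after the
further improvement \cite{Ruess}, it turned out that two layers always suffice.

\begin{theorem}[Brunck, Hertrich, Rue\ss, Stade and Yehudayoff, \cite{BHRSY};
size bound by Zimmermann, \cite{Zim}]\label{thm:two}
$\MAX_n$ is computed by a ReLU network of depth $2$ with real weights and
$2^{O(n\log n)}$ neurons.
\end{theorem}

Within polynomial size, Theorem~\ref{thm:two} can be applied only to blocks of
about $\log n/\log\log n$ inputs, which turns $d$ layers of maxima into
$O(d\log n/\log\log n)$ ReLU layers. We know of no better simulation of
polynomial size in the literature. The known lower bounds on the size for real
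weights are far weaker; cf.~\cite{Safran}.

The resulting gap is already visible for shortest paths, one of the standard
examples in the study of exact networks for combinatorial optimization
\cite{HSk,HSe}. Repeated squaring of a min-plus matrix uses
$\lceil\log_2 n\rceil$ layers of minima, and hence yields ReLU networks of
depth $O(\log^2 n)$, or $O(\log^2 n/\log\log n)$ by Theorem~\ref{thm:two}. For
monotone Boolean circuits of fan-in two, depth $\Omega(\log^2 n)$ is necessary
even to decide whether the distance is finite \cite{KW}. For ReLU networks of
polynomial size, counting linear pieces gives only $\Omega(\log n)$.

Our main result (Theorem~\ref{thm:main}) shows that the cost of the maxima is
additive. \emph{A network on $\R^m$ with $d$ layers of maxima of arbitrary
fan-in is equal to a ReLU network of polynomial size and depth at most}
\[
4d+\lceil\log_2(2m+1)\rceil+1 .
\]
The new network has integer weights if the given one does. In view of
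Theorem~\ref{thm:HHL}, no simulation that replaces each gate by an equivalent
network can achieve this.

Instead we replace each gate by a network of depth four that is sometimes
wrong. In \S\ref{sec:gadget} we construct a family of such networks with the
property that, at any given point of $\R^n$, all but $n-1$ of its members
return the maximum exactly. Their errors are governed by ratios of gaps
between the inputs, so it does not matter how close the inputs are, or how many
different orders of magnitude occur among the gaps. In \S\ref{sec:main} we
run several copies of the whole network, one for each of several members of
the family. At every input most copies make no error at any gate, and a single
median at the end recovers the answer.

Voting among unreliable copies goes back to von Neumann \cite{vN}. Medians of
shifted copies are used in approximation by ReLU networks and linear circuits
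to remove the region where a discontinuous operation is simulated badly;
see \cite{LSYZ}, and \cite{FGHS}, where $2m+1$ copies appear as well. Networks
of constant depth that approximate the maximum were given by Safran, Reichman
and Valiant \cite{SRV} and by Dutta, Safran and Valiant \cite{DSV}, who also
suppress unwanted terms by large penalties. These constructions rely on a
bounded domain or on well separated inputs. The family of \S\ref{sec:gadget}
needs neither, and this is what makes an exact simulation possible.

In \S\ref{sec:trop} we combine the main theorem with the balancing method of
Valiant, Skyum, Berkowitz and Rackoff \cite{VSBR}. Every max-plus circuit with
$s$ nodes and degree $D$, however deep, becomes a ReLU network of depth
$O(\log(sD))$ and polynomial size (Theorem~\ref{thm:trop}). For shortest paths
we obtain depth $6\lceil\log_2 n\rceil+2$, which closes the gap described
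above (Theorems~\ref{thm:sp} and~\ref{thm:splower}). Minimum spanning trees,
for which networks of depth $O(n)$ are given in \cite{HSe}, also require only
depth $O(\log n)$.

The limits of the simulation are the subject of \S\ref{sec:lower}. Both terms
of our bound are needed for integer weights, and there is no analogous theorem
for circuits with sign tests, even when the function that they compute is
continuous (Theorem~\ref{thm:branch}). For real weights the additive term can
be lowered to $O(\log m/\log\log m)$. We do not decide whether it can be made
constant within polynomial size. By Corollary~\ref{cor:real}, this is
equivalent to the same question for the single function $\MAX_n$.

\section{Max networks}

We first fix a model that contains both kinds of networks, and then record the
formula for the median that is used at the last stage of the simulation.

\begin{definition}\label{def:net}
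A \textbf{max network} on $\R^m$ is a finite sequence of \textbf{gates},
together with $r\ge1$ \textbf{outputs}. A gate $g$ computes the maximum of
$n_g\ge1$ \textbf{arguments}. Each argument is an affine function of the $m$
inputs and of the values of earlier gates, and each output is an affine
function of the inputs and of the values of all gates. The coefficients of
these affine functions, including the constant terms, are the
\textbf{weights}. The network is \textbf{integral} if all weights are integers.

The inputs have \textbf{level} $0$, and the level of a gate is one more than
the largest level occurring in its arguments. The \textbf{depth} of the network
is the largest level of a gate, and its \textbf{size} is $W=\sum_g n_g$. We
also write $W_2=\sum_g n_g^2$, so that $W_2\le W^2$.

A \textbf{ReLU network} is a max network all of whose gates have the form
$\max\{0,u\}$. These gates are called \textbf{neurons}, and $u$ is the
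\textbf{preactivation}. The \textbf{width} is the largest number of neurons of
one level.
\end{definition}

\begin{remark}\label{rem:skip}
We allow connections that skip levels. They can be removed by carrying each
value $u$ forward as $u^+-(-u)^+$. For a ReLU network of depth $L$ with $S$
neurons, this adds at most $2L(S+m)$ neurons, and preserves the depth and
integrality. So our statements about depth and polynomial size hold equally for
strictly layered networks.
\end{remark}

The next formula is well known; cf.~\cite{OT}. A median network built from
sums of largest entries also appears in \cite{Nagler}.

\begin{lemma}\label{lem:topk}
For $y\in\R^N$ and $1\le k\le N$, the sum $p_k(y)$ of the $k$ largest entries
of $y$ is
\begin{equation}\label{eq:topk}
p_k(y)=\min_{1\le i\le N}\Big(ky_i+\sum_{l=1}^N(y_l-y_i)^+\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ index $k$ largest entries. For any $t\in\R$ we have
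\[
p_k(y)=kt+\sum_{l\in I}(y_l-t)\le kt+\sum_{l=1}^N(y_l-t)^+,
\]
with equality when $t$ is the $k$-th largest entry.
\end{proof}

\begin{corollary}\label{cor:median}
For $N=2B+1\ge3$, the median of $N$ numbers is computed by an integral ReLU
network of depth $\lceil\log_2N\rceil+1$ with $O(N^2)$ neurons.
\end{corollary}

\begin{proof}
The median is $p_{B+1}-p_B$. One level provides all $(y_l-y_i)^+$. The two
minima in \eqref{eq:topk} are then computed side by side by binary trees, using
$\min\{u,v\}=u-(u-v)^+$.
\end{proof}

\begin{example}\label{ex:gates}
The following operations can be included in a max network at the price of at
most two levels each.
\begin{enumerate}
\item Max pooling and maxout units are gates as they stand, and a minimum is
the negative of a gate.
\item Sorting $N$ numbers, and hence any rank filter, has depth $2$ and size
$O(N^2)$, since the $k$-th largest entry is $p_k-p_{k-1}$, where $p_0=0$.
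\item Suppose that full-dimensional convex polyhedra $P_1,\dots,P_q$ cover
$\R^m$, and that the continuous function $f$ agrees with the affine function
$\ell_i$ on $P_i$. Then
\[
f=\max_i\ \min\{\ell_j:\ \ell_j\ge\ell_i\text{ on }P_i\};
\]
cf.~\cite{Ov,CGR}. Thus $f$ has depth $2$ and size at most $q^2+q$.
\end{enumerate}
\end{example}

\section{Maxima in four layers}\label{sec:gadget}

The maximum of $x_1,\dots,x_n$ is $x_1$ plus the sum of the increments between
successive records. A shallow network cannot tell the records apart when many
entries are nearly equal. We therefore count an entry as a record only if it
improves on its predecessors by a definite fraction of their distance from the
maximum. Each increment can then be recognized at a scale that is large enough
to switch it on or off.

\subsection{Leading indices}

Throughout this section we fix $n\ge1$ and integers $a,b$ satisfying
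\begin{equation}\label{eq:ab}
1\le b\le a\le\Big(1+\frac1n\Big)b .
\end{equation}

\begin{definition}\label{def:lead}
For $x\in\R^n$ and $1\le l\le n$, put
\[
s_l=\sum_{j=1}^n(x_j-x_l)^+,\qquad
\mu_l=\min_{j\le l}s_j,\qquad
v_l=\sum_{j<l}(as_l-bs_j)^+ .
\]
We call $s_l$ the \textbf{deficit} of $l$. The index $l$ is \textbf{leading} if
$v_l=0$, i.e., if $as_l\le bs_j$ for all $j<l$. An index $l\ge2$ is
\textbf{critical} for $(a,b)$ if
\begin{equation}\label{eq:crit}
0<as_l-b\mu_{l-1}<3s_l .
\end{equation}
The point $x$ is \textbf{regular} for $(a,b)$ if it has no critical index.
\end{definition}

Note that \eqref{eq:crit} forces $s_l>0$, and then says that
\begin{equation}\label{eq:ratio}
\frac ab-\frac3b<\frac{\mu_{l-1}}{s_l}<\frac ab .
\end{equation}

\begin{remark}\label{rem:basic}
We use the following consequences of the definition.
\begin{enumerate}
\item $x_l-x_i\le s_i$ for all $i,l$, and $s_i=0$ iff $x_i=\MAX_n(x)$.
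\item If $s_l\le s_j$, then $x_l\ge x_j$. Indeed, if $x_l<x_j$, then every
summand of $s_l$ is at least the corresponding summand of $s_j$, and the one
with index $j$ is strictly larger.
\item If $l$ is leading, then $s_l\le s_j$ for all $j<l$, since $a\ge b$. Hence
$\mu_l=s_l$, and $x_l\ge x_j$ for all $j<l$.
\item The index $1$ is leading, and so is every index at which the maximum is
attained. In view of (iii), the maximum is attained at the last leading index.
\end{enumerate}
\end{remark}

The deficits may drop by an arbitrary factor at a leading index. Elsewhere
they cannot drop by much, because $a/b$ is so close to $1$.

\begin{lemma}\label{lem:scale}
Suppose that $x$ is regular for $(a,b)$, and that $p$ is not leading. Then
\begin{enumerate}
\item $v_p\ge3s_p$;
\item $v_p\ge s_i$, where $i$ is the last leading index before $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $p$ is not leading, $p\ge2$ and $as_p-b\mu_{p-1}>0$. Since $p$ is not
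critical, $as_p-b\mu_{p-1}\ge3s_p$. The left side is one of the summands of
$v_p$.

(ii) Write $K=a/b\ge1$. An index $q$ with $i<q\le p$ is not leading, so
$s_q>\mu_{q-1}/K$, and therefore $\mu_q\ge\mu_{q-1}/K$. Now $\mu_i=s_i$ by
Remark~\ref{rem:basic}(iii), and $K^n\le(1+1/n)^n<3$. Hence
\[
s_p\ge\mu_p\ge s_i/K^{p-i}\ge s_i/3,
\]
and we conclude by (i).
\end{proof}

\subsection{The network}

\begin{definition}\label{def:G}
Define $G_{a,b}:\R^n\to\R$ by $G_{a,b}(x)=x_1+\sum_{i<l}t_{il}$, where
\begin{equation}\label{eq:t}
t_{il}=\Big(x_l-x_i-v_i-v_l-\sum_{i<p<l}(s_i-v_p)^+\Big)^+ .
\end{equation}
\end{definition}

\begin{remark}\label{rem:size}
$G_{a,b}$ is computed by an integral ReLU network of depth at most $4$. Its
neurons are, level by level,
\[
x_1^+,\ (-x_1)^+,\ (x_j-x_i)^+;\qquad (as_l-bs_j)^+;\qquad (s_i-v_p)^+;\qquad
t_{il}.
\]
Their number is $2+n(n-1)+3\binom n2\le3n^2$. Writing $x_1$ and $x_l-x_i$ as
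differences of two neurons of the first level, we may assume that only this
level reads the inputs. All weights then lie in $\{0,\pm1,a,-b\}$, and those of
the output lie in $\{0,\pm1\}$.
\end{remark}

\begin{proposition}\label{prop:G}
If $x$ is regular for $(a,b)$, then $G_{a,b}(x)=\MAX_n(x)$.
\end{proposition}

\begin{proof}
We claim that $t_{il}=x_l-x_i$ when $i<l$ are consecutive leading indices, and
that $t_{il}=0$ for every other pair. The sum in Definition~\ref{def:G} then
telescopes to the value of $x$ at the last leading index, which is $\MAX_n(x)$
by Remark~\ref{rem:basic}(iv).

Suppose first that $i<l$ are consecutive leading indices. Then $v_i=v_l=0$.
For $i<p<l$, Lemma~\ref{lem:scale}(ii) gives $(s_i-v_p)^+=0$. Hence
$t_{il}=(x_l-x_i)^+$, which equals $x_l-x_i$ by Remark~\ref{rem:basic}(iii).

For any other pair, it suffices by Remark~\ref{rem:basic}(i) to find one of
the nonnegative terms subtracted in \eqref{eq:t} that is at least $s_i$. There
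are three cases.

\begin{description}
\item[Case I] $i$ is not leading. Then $v_i\ge3s_i\ge s_i$, by
Lemma~\ref{lem:scale}(i).
\item[Case II] Some $p$ with $i<p<l$ is leading. Then $(s_i-v_p)^+=s_i$.
\item[Case III] $i$ is the last leading index before $l$, and $l$ is not
leading. Then $v_l\ge s_i$, by Lemma~\ref{lem:scale}(ii).\qedhere
\end{description}
\end{proof}

\begin{example}
Let $x=(0,\varepsilon,1)$ with $0\le\varepsilon\le\frac12$. The deficits are
$1+\varepsilon$, $1-\varepsilon$ and $0$, so $v_1=v_3=0$, and
\[
G_{a,b}(x)=(\varepsilon-v_2)^++(1-\varepsilon-v_2)^+
+\big(1-(1+\varepsilon-v_2)^+\big)^+ .
\]
If $v_2=0$, the network climbs to the maximum in two steps, and the three terms
are $\varepsilon$, $1-\varepsilon$ and $0$. If $v_2\ge1+\varepsilon$, it climbs
in one step, and the terms are $0$, $0$ and $1$. In between it can fail. For
instance, when $a>b$ and $\varepsilon=(a-b)/(a+b+1)$, we have
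$v_2=\varepsilon$ and $G_{a,b}(x)=1-2\varepsilon$. The location of this failure
moves with the ratio $a/b$.
\end{example}

\begin{corollary}\label{cor:family}
Let $N\ge1$ and $b\ge3nN$ be integers, and put $a_\theta=b+3\theta$ for
$1\le\theta\le N$. Every $x\in\R^n$ is regular for $(a_\theta,b)$ for all but
at most $n-1$ values of $\theta$.
\end{corollary}

\begin{proof}
Each pair $(a_\theta,b)$ satisfies \eqref{eq:ab}. The ratio $\mu_{l-1}/s_l$
does not depend on $\theta$, and the $N$ open intervals in \eqref{eq:ratio} are
disjoint. So each of the indices $l=2,\dots,n$ is critical for at most one
$\theta$.
\end{proof}

\section{The simulation theorem}\label{sec:main}

We are now ready to remove all the gates of a max network at once. We give two
versions. One has the smaller depth when the number of inputs is small, and the
other has explicit weights of polynomial magnitude.

\begin{theorem}\label{thm:main}
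Suppose that $f:\R^m\to\R^r$ is computed by a max network of depth $d$ and size
$W\ge1$, and let $B=m$ or $B=W$. Then $f$ is computed by a ReLU network of
depth at most
\[
4d+\lceil\log_2(2B+1)\rceil+1
\]
with $O(BW_2+rB^2)$ neurons, which is integral if the given network is.

If the given weights have absolute value at most $H\ge1$, then for $B=W$ the
new weights have absolute value $O(W^2H)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $N=2B+1$. For a gate $g$, let $z^g(x)\in\R^{n_g}$ be the vector of its
arguments when the \emph{given} network is evaluated at $x$. Consider integers
$a,b$ with
\begin{equation}\label{eq:abW}
1\le b\le a\le\Big(1+\frac1W\Big)b,
\end{equation}
so that \eqref{eq:ab} holds with $n=n_g$ for every $g$. We say that $(a,b)$ is
\textbf{good at} $x$ if every $z^g(x)$ is regular for $(a,b)$, and
\textbf{bad at} $x$ otherwise. The proof has four steps.

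\begin{itemize}
\item[Step 1.] To each pair $(a,b)$ we attach a ReLU network of depth at most
$4d$ that agrees with $f$ wherever $(a,b)$ is good.
\item[Step 2.] For $B=W$, we give $N$ explicit pairs, at most $B$ of which are
bad at any one point.
\item[Step 3.] For $B=m$, we show that generic pairs have the same property.
\item[Step 4.] We take the median of the $N$ networks.
\end{itemize}

\subsubsection*{Step 1 of the proof}
Replace each gate $g$ by the network $G_{a,b}$ on $n_g$ inputs, applied to the
same affine functions of the inputs and of the replaced earlier gates. Keep the
same output maps, and call the resulting function $f_{a,b}$. By
Remark~\ref{rem:size}, the neurons that replace a gate of level $t$ have level
at most $4t$. Thus $f_{a,b}$ is computed by a ReLU network of depth at most
$4d$ with at most $3W_2$ neurons. Each of its weights is $0$, $\pm1$, $a$,
$-b$, or, up to sign, a given weight or a difference of two given weights.

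Suppose that $(a,b)$ is good at $x$. We show by induction along the sequence of
gates that each replaced gate has the same value at $x$ as the original one. If
this holds for the gates before $g$, then the network replacing $g$ receives
the vector $z^g(x)$. This vector is regular, so Proposition~\ref{prop:G}
completes the induction. Hence $f_{a,b}(x)=f(x)$.

\subsubsection*{Step 2 of the proof}
Take $b=3WN$ and $a_\theta=b+3\theta$ for $1\le\theta\le N$. These pairs
satisfy \eqref{eq:abW}. The vectors $z^g(x)$ do not depend on $\theta$. By
Corollary~\ref{cor:family}, the number of $\theta$ for which $(a_\theta,b)$ is
bad at $x$ is therefore at most $\sum_g(n_g-1)\le W$.

\subsubsection*{Step 3 of the proof}
Write $s^g_l(x)$ for the deficits of the vector $z^g(x)$. Each $s^g_l$ is a
piecewise affine function on $\R^m$ with finitely many pieces. Let $\cR$ be the
finite set of quotients $\alpha/\beta$, where $\alpha$ and $\beta\ne0$ are
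affine pieces of two of these functions. By \eqref{eq:ratio}, whenever $(a,b)$
is bad at $x$ there is a quotient $R\in\cR$, whose denominator does not vanish
at $x$, such that
\begin{equation}\label{eq:near}
\Big|R(x)-\frac ab\Big|<\frac3b .
\end{equation}

Any $m+1$ rational functions in $m$ variables are algebraically dependent. So
for each tuple $(R_0,\dots,R_m)\in\cR^{m+1}$, repetitions allowed, we may
choose a nonzero real polynomial $Q$ in $m+1$ variables with
$Q(R_0,\dots,R_m)=0$. This gives finitely many polynomials $Q$.

A nonzero polynomial does not vanish at all rational points of an open box.
Applying this to a product, we find rational numbers $K_1,\dots,K_N$ in the
interval $(1,1+1/W)$ such that
\[
Q(K_{\theta_0},\dots,K_{\theta_m})\ne0
\]
for each of our polynomials $Q$ and all distinct $\theta_0,\dots,\theta_m$. By
continuity there is $\delta>0$ such that all these values remain nonzero when
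each argument is changed by less than $\delta$. Let $b>3/\delta$ be a common
denominator of the $K_\theta$, and put $a_\theta=bK_\theta$. These pairs
satisfy \eqref{eq:abW}.

Suppose that $(a_\theta,b)$ is bad at the same point $x$ for $m+1$ distinct
values $\theta_0,\dots,\theta_m$. Then \eqref{eq:near} provides
$R_0,\dots,R_m\in\cR$, all defined at $x$, with
$|R_i(x)-K_{\theta_i}|<\delta$. The polynomial $Q$ chosen for this tuple
vanishes at $(R_0(x),\dots,R_m(x))$, contrary to the choice of $\delta$. Hence
at most $m$ pairs are bad at $x$.

\subsubsection*{Step 4 of the proof}
Take the pairs from Step 2 or Step 3, according to the value of $B$. By Step 1,
at every $x$ at least $B+1$ of the $2B+1$ vectors $f_{a_\theta,b}(x)$ are equal
to $f(x)$. So each coordinate of $f(x)$ is the median of the corresponding
coordinates of these vectors. We run the $N$ networks side by side and apply
Corollary~\ref{cor:median} to each of the $r$ coordinates. The depth is at most
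$4d+\lceil\log_2N\rceil+1$, and the number of neurons is at most
$3NW_2+O(rN^2)$. All new weights are integers if the given ones are.

Finally, let $B=W$. The weights in Step 1 are $O(W^2+H)$, and those of the
outputs of the $N$ networks are at most $H$ in absolute value. Every affine
function used in Corollary~\ref{cor:median} involves at most two of the $N$
numbers directly, with coefficients of absolute value at most $N$, and involves
its own neurons with bounded coefficients. So its weights are $O(NH)$. This
concludes the proof. \qed

\subsection{Two variants}

The additive term in Theorem~\ref{thm:main} comes entirely from the minima in
\eqref{eq:topk}. Any improvement for a single maximum therefore carries over
to all max networks.

\begin{corollary}\label{cor:real}
Let $f$ be as in Theorem~\ref{thm:main}. If $\MAX_{2m+1}$ is computed by a ReLU
network of depth $h$ with $S$ neurons, then $f$ is computed by a ReLU network
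of depth at most $4d+h+1$ with $O(mW_2+rm^2+rS)$ neurons. In particular, with
real weights one can attain
\begin{enumerate}
\item depth $4d+3$, with $O(mW_2)+r\,2^{O(m\log(m+1))}$ neurons;
\item depth $4d+O(\log m/\log\log m)$ for large $m$, with a number of neurons
polynomial in $m$, $W$ and $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
In Step 4, use the assumed network in place of the binary trees. Assertion (i)
then follows from Theorem~\ref{thm:two}. For (ii), use a tree of maxima of
fan-in $k=\lfloor\log m/\log\log m\rfloor$. It has $O(\log m/\log\log m)$
levels, and by Theorem~\ref{thm:two} each of its gates costs two layers and
$2^{O(k\log k)}=m^{O(1)}$ neurons.
\end{proof}

If a small probability of error is permitted, the additive term disappears. No
assumption on the distribution is needed, and it may be concentrated on ties.

\begin{corollary}\label{cor:measure}
Let $f$ be as in Theorem~\ref{thm:main}, with weights of absolute value at most
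$H$. For any Borel probability measure on $\R^m$ and any $0<\varepsilon<1$,
some ReLU network of depth at most $4d$, with at most $3W_2$ neurons and with
weights of absolute value $O(H+W^2/\varepsilon)$, is equal to $f$ with
probability at least $1-\varepsilon$.
\end{corollary}

\begin{proof}
Carry out Step 2 with $N=\lceil W/\varepsilon\rceil$. At each point at most $W$
of the $N$ pairs are bad. On averaging, some pair is bad with probability at
most $W/N\le\varepsilon$. Take the network that Step 1 attaches to it.
\end{proof}

\section{Tropical circuits}\label{sec:trop}

Dynamic programs are usually deep when written down, but many of them can be
rearranged into logarithmically many levels of large maxima. After
Theorem~\ref{thm:main}, this is all that is needed to obtain shallow ReLU
networks. Everything said about max-plus circuits holds for min-plus circuits
after a change of signs.

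\subsection{Circuits of small degree}

\begin{definition}
A \textbf{tropical circuit} is a finite acyclic directed graph with a
designated output node. Its leaves are labelled by variables or real constants,
and each other node computes the maximum or the sum of its two children. A leaf
has \textbf{degree} $1$. The degree of a maximum is the larger of the degrees of
its children, and the degree of a sum is the sum of their degrees. The degree of
the circuit is that of its output node.
\end{definition}

The following is the depth reduction of \cite{VSBR} in the form that we need.
For maxima it has a short proof, since a term may be counted more than once.

\begin{lemma}\label{lem:balance}
A tropical circuit with $s\ge2$ nodes and degree $D$ is equivalent to a max
network of depth at most $2\lceil\log_2(sD)\rceil$ and size
$O(s^3\log(sD))$, which is integral if the constants of the circuit are
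integers.
\end{lemma}

\begin{proof}
A \emph{parse tree} at a node $g$ consists of $g$, together with a parse tree
at one child if $g$ is a maximum, or a parse tree at each child if $g$ is a
sum. Its value is the sum of the labels of its leaves. By distributivity, $g$
computes the largest value of a parse tree at $g$. A parse tree at the output
has at most $D$ leaves, and each path from its root has at most $s$ nodes, so
it has at most $sD$ nodes.

A \emph{context} from $g$ to $h$ is what remains of a parse tree at $g$ when a
subtree rooted at a copy of $h$ is deleted, the position of this subtree being
marked as a hole. Its value is the sum of the labels of the remaining leaves.
There is an empty context from $g$ to $g$, with no nodes and with value $0$.

We construct functions $V_k(g)$ and $C_k(g,h)$ with the following property.
$V_k(g)$ is the largest value in some set of parse trees at $g$ that contains
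all those with at most $2^k$ nodes, and $C_k(g,h)$ is the largest value in some
set of contexts from $g$ to $h$ that contains all those with at most $2^k$
nodes. The maximum over the empty set is $-\infty$.

Let $V_0(g)$ be the label of $g$ if $g$ is a leaf, and $-\infty$ otherwise. Let
$C_0(g,h)$ be $0$ if $h=g$ or if $g$ is a maximum with child $h$, and $-\infty$
otherwise. Call $(v,u,u')$ a \emph{step} if either $v$ is a sum with children
$u,u'$ in some order, or $v$ is a maximum, $u$ is one of its children, and $u'$
is a dummy symbol for which $V_k(u')=0$ for all $k$. There are at most $2s$
steps. Put
\begin{align*}
V_{k+1}(g)&=\max\big\{V_k(g),\ C_k(g,v)+V_k(u)+V_k(u')\big\},\\
C_{k+1}(g,h)&=\max\big\{C_k(g,h),\ C_k(g,v)+C_k(u,h)+V_{k+1}(u')\big\},
\end{align*}
where $(v,u,u')$ runs over all steps. Each of these is the largest value in a
set of genuine parse trees, or of genuine contexts, respectively.

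Consider a parse tree with more than $2^k$ but at most $2^{k+1}$ nodes. Take a
deepest node $v$ whose subtree has more than $2^k$ nodes. It is not a leaf. The
context above $v$ and the subtrees at the children of $v$ each have at most
$2^k$ nodes, so the tree is accounted for in $V_{k+1}$. For a context of such a
size, take the last node $v$ on the path to the hole for which the part rooted
at $v$ has more than $2^k$ nodes. The context above $v$, and the context
starting at the next position $u$ on the path, each have at most $2^k$ nodes.
The side tree at $u'$, if there is one, has at most $2^{k+1}$ nodes. So the
context is accounted for in $C_{k+1}$. This proves the stated property.

For $k=\lceil\log_2(sD)\rceil$, the function $V_k$ at the output node is the
function of the circuit. Whether a term equals $-\infty$ does not depend on the
input, so such terms can be omitted. Each passage from $k$ to $k+1$ uses two
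levels and $O(s^2)$ gates of fan-in at most $2s+1$.
\end{proof}

\begin{theorem}\label{thm:trop}
The function computed by a tropical circuit with $s\ge2$ nodes and degree $D$
is computed by a ReLU network of depth $O(\log(sD))$ with $O(s^5\log(sD))$
neurons, which is integral if the constants of the circuit are integers.
\end{theorem}

\begin{proof}
The network of Lemma~\ref{lem:balance} has at most $s$ inputs, and
$W_2=O(s^4\log(sD))$. Apply Theorem~\ref{thm:main} with $B=m$.
\end{proof}

\begin{example}
The usual dynamic programs for the best alignment of two sequences, for the
best path in a hidden Markov model, and for the best parse of a word in a
weighted grammar in Chomsky normal form are tropical circuits of polynomial
size and degree in the scores. Each optimal score is therefore computed exactly
by a ReLU network of polynomial size and logarithmic depth.
\end{example}

\subsection{Shortest paths and spanning trees}

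Here the max networks can be written down directly, and they give explicit
constants.

\begin{theorem}\label{thm:sp}
For $n\ge2$ there is an integral ReLU network of depth at most
$6\lceil\log_2n\rceil+2$, with $O(n^6\log n)$ neurons, that maps any
nonnegative arc lengths on the complete directed graph with $n$ vertices to the
matrix of all shortest path distances.
\end{theorem}

\begin{proof}
For $i\ne j$, let $D_0(i,j)$ be the length of the arc $(i,j)$, and put
\[
D_{k+1}(i,j)=\min\big\{D_k(i,j),\ D_k(i,p)+D_k(p,j)\ :\ p\ne i,j\big\}.
\]
Then $D_k(i,j)$ is the least length of a path with at most $2^k$ arcs. So the
distances are computed by an integral max network with
$d=\lceil\log_2n\rceil$, $W_2=O(n^4\log n)$ and $m=r=n(n-1)$. Since
$2m+1\le2n^2$, Theorem~\ref{thm:main} with $B=m$ gives the result.
\end{proof}

\begin{remark}
Taking $B=W=O(n^3\log n)$ instead, we obtain depth $(7+o(1))\log_2n$, with both
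the size and the integer weights bounded by polynomials in $n$.
\end{remark}

\begin{theorem}\label{thm:mst}
For $n\ge2$, the length of a minimum spanning tree of the complete graph with
$n$ vertices, as a function of arbitrary real edge lengths, is computed by an
integral ReLU network of polynomial size and depth at most
$10\lceil\log_2n\rceil+5$.
\end{theorem}

\begin{proof}
Let $\beta(i,j)$ be the minimum, over all paths from $i$ to $j$, of the largest
edge length on the path. These numbers are computed by the recursion in the
previous proof, with the sum replaced by a maximum. This takes
$2\lceil\log_2n\rceil$ levels. One more level gives
$\gamma_j=\min_{i<j}\beta(i,j)$ for $2\le j\le n$.

For $t\in\R$, let $c(t)$ be the number of components of the graph formed by the
edges of length at most $t$. We have $\gamma_j>t$ iff $j$ is the smallest
vertex of its component, so exactly $c(t)-1$ of the $\gamma_j$ exceed $t$. By
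the greedy algorithm, exactly $c(t)-1$ edges of a minimum spanning tree have
length exceeding $t$. As this holds for all $t$, the $\gamma_j$ are the edge
lengths of the tree, and their sum is its length. Now apply
Theorem~\ref{thm:main} with $d=2\lceil\log_2n\rceil+1$ and $B=m=\binom n2$,
noting that $2m+1\le n^2$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We turn to the question of how far these results can be improved. Apart from
Theorem~\ref{thm:HHL}, our only tool is the familiar count of pieces along a
line; cf.~\cite{Telgarsky}. We state it for the signs of the preactivations,
since we will need it in this form.

\begin{definition}
The \textbf{pattern} of a ReLU network at a point is the list of the signs, in
$\{-1,0,1\}$, of all its preactivations at that point.
\end{definition}

\begin{lemma}\label{lem:pieces}
For a ReLU network of depth $L$ and width $w$, any line in the input space is
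cut by fewer than $(w+1)^L$ points into open intervals, on each of which the
pattern is constant and the outputs are affine.
\end{lemma}

\begin{proof}
Consider an open interval on which the neurons of level less than $t$ are
affine. Each preactivation of level $t$ is affine there, so it either vanishes
identically or has at most one zero. Removing the isolated zeros leaves at most
$w+1$ intervals. We conclude by induction on $t$.
\end{proof}

\subsection{Optimality of the depth}

\begin{example}\label{ex:sharp}
Both terms of the bound in Theorem~\ref{thm:main} are needed.
\begin{enumerate}
\item $\MAX_m$ is an integral max network of depth $1$. By
Theorem~\ref{thm:HHL}, the coefficient of $\log_2m$ cannot be lowered if
integrality is to be preserved.
\item The zigzag map of $[0,1]$ onto itself with $n\ge2$ equal laps is computed
by $n$ neurons of one level. Its $d$-fold iterate has $n^d$ pieces, and is a max
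network of depth $d$ and size $2nd$. For $d\le n$, Lemma~\ref{lem:pieces} shows
that any equivalent ReLU network of size polynomial in $n$ has depth
$\Omega(d)$, even with real weights.
\end{enumerate}
\end{example}

For shortest paths we use the following theorem of Carstensen
\cite{Carstensen}; see also Mulmuley and Shah \cite{MS}. There is a constant
$c>0$ such that, for all large $n$, some acyclic directed graph on $n$ vertices
has arc lengths that are affine functions of a parameter $t$, and for which the
distance between two specified vertices has at least $n^{c\log_2n}$ affine
pieces as a function of $t$.

\begin{theorem}\label{thm:splower}
For large $n$, a ReLU network of depth $L$ and width $w$, with arbitrary real
weights, that computes the distances of Theorem~\ref{thm:sp} satisfies
\[
L\log_2(w+1)\ge c\,(\log_2n)^2 .
\]
Consequently, the least depth of exact ReLU networks of polynomial size for
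shortest paths is $\Theta(\log n)$.
\end{theorem}

\begin{proof}
Number the vertices of the graph above in topological order, and fix a compact
interval of values of $t$ that contains all breakpoints in its interior. Add
$C(j-i)$ to the length of each arc $(i,j)$, with $C$ so large that all lengths
are nonnegative on this interval. This changes the distance between the two
specified vertices by a constant. Give each missing arc a constant length that
exceeds this distance throughout the interval. We obtain a segment of admissible
inputs on which one output has at least $n^{c\log_2n}$ pieces. The inequality
follows from Lemma~\ref{lem:pieces}, and the last assertion then follows from
Theorem~\ref{thm:sp}.
\end{proof}

\subsection{Sign tests}

In Step 1 we replaced the gates one at a time, and used that the value of each
gate is continuous in its arguments. One might hope to admit discontinuous
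gates such as $(z,u)\mapsto\sgn(z)\,u$ as well, provided that the final result
is continuous. This would turn parallel algorithms with additions and
comparisons into shallow ReLU networks. It is not possible.

\begin{definition}
For $n\ge2$ and $(x,z)\in\R^n\times\R^n$, put $\rho(z)=\min_i|z_i|$ and
\[
F_n(x,z)=\max\Big\{-\rho(z),\ \min\Big\{\rho(z),\
\sum_{i=1}^n\sgn(z_i)\,x_i\Big\}\Big\}.
\]
\end{definition}

The function $F_n$ is piecewise linear. It is continuous where $\rho>0$, and
also where $\rho=0$, since $|F_n|\le\rho$. With the gates $\sgn(z)\,u$ at our
disposal, the defining formula has constant depth and linear size. The
obstruction for ReLU networks is that their behavior near a point is determined
by the pattern at that point.

\begin{lemma}\label{lem:germ}
Suppose that a ReLU network computing $F$ has the same pattern at $P$ and $P'$.
Then for every vector $u$ and all sufficiently small $\varepsilon>0$,
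\[
F(P+\varepsilon u)-F(P)=F(P'+\varepsilon u)-F(P').
\]
\end{lemma}

\begin{proof}
We show by induction on the level that every neuron has the same increment at
both points. By the induction hypothesis its preactivation has the same
increment $\Delta$ at both, and $\Delta\to0$ as $\varepsilon\to0$. For small
$\varepsilon$ the increment of the neuron is $\Delta$, $\Delta^+$ or $0$,
according as the common sign is $1$, $0$ or $-1$. The output is an affine
function of the inputs and the neurons.
\end{proof}

\begin{theorem}\label{thm:branch}
A ReLU network of depth $L$ and width $w$, with arbitrary real weights, that
computes $F_n$ satisfies $(w+1)^L>2^{n-1}$. In particular, ReLU networks and max
networks of polynomial size for $F_n$ have depth $\Omega(n/\log n)$.
\end{theorem}

\begin{proof}
Consider the line $P(t)=\big((t,1,2,4,\dots,2^{n-2}),\,0\big)$, on which $F_n$
vanishes identically. Let $k$ be one of the $2^{n-1}$ odd integers with
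$|k|<2^{n-1}$. We can write $-k=\sum_{i=2}^n\sigma_i2^{i-2}$ with
$\sigma_i\in\{\pm1\}$. Put $u=\big(0,(1,\sigma_2,\dots,\sigma_n)\big)$. For
$t\ne k$ and $0<\varepsilon<|t-k|$ we have
\[
F_n(P(t)+\varepsilon u)-F_n(P(t))=\varepsilon\,\sgn(t-k).
\]
By Lemma~\ref{lem:germ}, the pattern is not constant on any open interval
containing $k$. So each of these $2^{n-1}$ integers is a cut point in
Lemma~\ref{lem:pieces}, which gives the inequality. The assertion about max
networks follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
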